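\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{coro}[thr]{Corollary}
\newtheorem{hyp}[thr]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\newtheorem{remk}[thr]{Remark}

\title{Stability and instability of viscous transonic shocks\\ in a de Laval nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gas flowing steadily through a nozzle can become supersonic at a throat and return to subsonic speed through a standing shock. The inviscid theory, going back to Liu (1982), predicts that the shock is stable where the nozzle widens and unstable where it narrows. We prove this dichotomy for the quasi-one-dimensional barotropic Navier--Stokes equations with small viscosity $\eps>0$. The shock strength is arbitrary, the flow may pass through a sonic point, and a potential force may act. In the stable case the whole spectrum lies in a half-plane $\re\lambda<-\delta$, with $\delta>0$ independent of $\eps$, and small perturbations decay exponentially. In the unstable case there is exactly one unstable eigenvalue, which is real and simple. The proof reduces the viscous eigenvalue problem to a slow eigenvalue problem by means of a jump map across the shock layer. The reduction holds up to $|\lambda|\sim\eps^{-1/2}$, where an energy estimate takes over.
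\end{abstract}

\tableofcontents

\section{Introduction}

A steady flow of a slightly viscous gas is an orbit of a singularly perturbed dynamical system in which position plays the role of time. Its smooth parts follow a critical manifold, its shocks are fast fibres, and its sonic points lie on a fold. We consider the quasi-one-dimensional Navier--Stokes equations
\begin{equation}\label{eq:ns}
v_t+uv_x=\frac vA(Au)_x,\qquad u_t+uu_x+\Phi'=v\sigma_x,\qquad
\sigma=-p(v)+\eps\mu(v)\frac{(Au)_x}{A},
\end{equation}
for $0<x<L$, with the inflow state and the exit stress prescribed:
\begin{equation}\label{eq:bc}
v(0,t)=v_{\rm in},\qquad u(0,t)=u_{\rm in}>0,\qquad \sigma(L,t)=-p_{\rm ex}.
\end{equation}
Here $v=1/\rho$ is the specific volume, $u$ the velocity, $A(x)$ the cross-section and $\Phi(x)$ a force potential. The system includes nozzle flow ($\Phi=0$), spherically symmetric winds and accretion flows, and viscous shallow water over a topography $\Phi$ ($A=1$).

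For $\eps=0$ the steady flows are described by Courant and Friedrichs \cite{CF}. Liu \cite{Liu} proved that a weak transonic shock in a slowly varying nozzle is stable if $A'>0$ at the shock and unstable if $A'<0$. After work of Xin and Yin \cite{XY}, Rauch, Xie and Xin \cite{RXX} proved stability in divergent nozzles without smallness assumptions. Inviscid flows that accelerate through a sonic point are studied in \cite{HHLL} and, very recently, by Ohnawa and Suzuki \cite{OS}.

For $\eps>0$ the existence theory is well developed. Viscous transonic profiles have been constructed in various models by Hong, Hsu and Liu \cite{HHL}, by Endres, Jenssen and Williams \cite{EJW}, and by Carter, Knobloch and Wechselberger \cite{CKW}, who identified the sonic passage in a stellar wind as a canard. Much less is known about their stability. Hsu and Liu \cite{HL} treated a scalar model. Liu and Oh \cite{LO} studied non-transonic flows with an artificial viscosity, and found unstable ones. For a straight tube, Melinand and Zumbrun \cite{MZ} proved that spectral stability implies nonlinear stability, and checked the former numerically for large amplitudes. We know of no result that decides the stability of a viscous transonic shock of gas dynamics in a nozzle. The inviscid theorems do not decide it, since viscous eigenvalues could be created at the fold or escape to infinity as $\eps\to0$.

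Our objective is to settle this question for \eqref{eq:ns}--\eqref{eq:bc} and small $\eps$. The main result is Theorem \ref{thm:main}: stability is decided by the sign of
\begin{equation}\label{eq:S}
S=u_-u_+\frac{A'(x_s)}{A(x_s)}-\Phi'(x_s),
\end{equation}
where $u_-$ and $u_+$ are the velocities just upstream and downstream of the shock position $x_s$.

We take our approach from the study of shock-fronted reaction--diffusion waves by Lizarraga and Marangell \cite{LM}. They observed that when the eigenvalue parameter enters the fast equation only through $\eps\lambda$, the layer contributes no eigenvalues of its own. It acts on the slow linear data through a \emph{jump map}, which is found by rescaling that data inside the layer. The eigenvalues are then those of a slow problem, and invariant regions of a Riccati equation locate them. The eigenvalue problem for \eqref{eq:ns} has this structure once it is written in terms of the fluxes of mass and momentum.

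The analysis in \cite{LM} concerns $\lambda$ in a fixed bounded set, and that is not enough here. Our slow problem is acoustic, so its eigenvalues need not move to the left as $|\lambda|$ grows. We carry the jump map and the Riccati argument up to $|\lambda|\sim\eps^{-1/2}$, where viscosity changes the slow problem at leading order but with a favourable sign. Beyond that scale we use an energy estimate. A further difficulty is that the flow crosses the fold as a canard, where no slow reduction is available. There we use a weighted energy flux, which gains a sign from the acceleration of the gas.

Several tools are borrowed from elsewhere. The acoustic flux in the subsonic region underlies the estimates of \cite{Mon,RXX}. The estimate at the fold is a viscous version of the red-shift estimate of Dafermos and Rodnianski \cite{DR}. The high-frequency estimate adapts the effective-velocity method of Vasseur and Yao \cite{VY}. A splitting into frequency regimes was used in a vanishing viscosity limit by Zumbrun \cite{Z}, and the passage to nonlinear decay follows the scheme of \cite{MZ}.

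In Sec.~\ref{sec:steady} we describe the steady flows and state the main theorem. In Sec.~\ref{sec:evp} we set up the full and slow eigenvalue problems and outline the proof. High frequencies are excluded in Sec.~\ref{sec:high}. In Sec.~\ref{sec:compare} we compare the two problems, and in Sec.~\ref{sec:count} we count the slow eigenvalues and finish the proof. Sec.~\ref{sec:conclusion} contains concluding remarks. The construction of the steady flows and the nonlinear estimate are given in the appendices.

\section{Existence of steady flows}\label{sec:steady}

\subsection{The steady flow equations}

We assume that $A>0$ and $\Phi$ are smooth on $[0,L]$, and that $p,\mu$ are smooth on $(0,\infty)$ with
\[
\mu>0,\qquad p_v<0<p_{vv}.
\]
The sound speed is $c=v\sqrt{-p_v}$. Primes denote derivatives in the independent spatial variable. The letters $C$ and $k$ denote large and small positive constants, independent of $\eps$ and $\lambda$, that may change from line to line.

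Multiplying $A$ by a constant does not change \eqref{eq:ns}, so we assume that the mass flux $Au/v$ equals $1$ at the inlet. A steady flow then has $u=v/A$. With the momentum flux $J=u^2/v-\sigma$, it solves the fast-slow system
\begin{equation}\label{eq:steady}
\frac{\eps\mu v'}{A}=f(x,v)-J,\qquad J'=G(x,v),
\end{equation}
where
\[
f=p(v)+\frac v{A^2},\qquad G=-\frac{vA'}{A^3}-\frac{\Phi'}v .
\]
We write $\Sigma=\eps\mu v'/A$ for the viscous stress. Differentiating \eqref{eq:steady} gives
\begin{equation}\label{eq:Sigma}
\Sigma'=f_vv'+g,\qquad g:=f_x-G=vG_v .
\end{equation}

\subsection{Fast and slow singular limits}

The critical manifold of \eqref{eq:steady} is $\{J=f(x,v)\}$. Since $f_v=(u^2-c^2)/v^2$, its supersonic branch is repelling, its subsonic branch is attracting, and its fold consists of the sonic states. The reduced problem is the inviscid equation $f_vv'+g=0$.

\begin{hyp}\label{hyp}
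There are $x_s\in(0,L)$ and smooth positive solutions $v_l$ on $[0,x_s]$ and $v_r$ on $[x_s,L]$ of $f_vv'+g=0$ such that
\[
v_l(0)=v_{\rm in},\qquad p(v_r(L))=p_{\rm ex},\qquad f(x_s,v_-)=f(x_s,v_+),
\]
where $v_-=v_l(x_s)$ and $v_+=v_r(x_s)$. The flow $v_r$ is subsonic on $[x_s,L]$, the number $S$ in \eqref{eq:S} is nonzero, and one of the following holds.
\begin{itemize}
\item[(a)] (Supersonic inflow.) $v_l$ is supersonic on $[0,x_s]$.
\item[(b)] (Choked flow.) For some $x_*\in(0,x_s)$, $v_l$ is subsonic on $[0,x_*)$ and supersonic on $(x_*,x_s]$, and
\[
\alpha:=\frac{d}{dx}f_v(x,v_l(x))\Big|_{x=x_*}>0 .
\]
\end{itemize}
\end{hyp}

Case (b) is the classical de Laval flow. We extend $v_l$ and $v_r$ slightly past $x_s$ as solutions. As $f_{vv}>0$, we have $v_->v_+$. With $[\rho]=1/v_+-1/v_->0$, a direct calculation gives
\begin{equation}\label{eq:Gjump}
G(x_s,v_+)-G(x_s,v_-)=[\rho]\,S .
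\end{equation}
The shock is resolved by a decreasing solution of the layer problem
\begin{equation}\label{eq:layer}
\mu(\cV)\cV'=A(x_s)\big(f(x_s,\cV)-f(x_s,v_-)\big),\qquad \cV(\mp\infty)=v_\mp .
\end{equation}

\subsection{Steady flows for $0<\eps\ll1$}

\begin{lem}\label{lem:exist}
Assume Hypothesis \ref{hyp}. For all small $\eps>0$, problem \eqref{eq:ns}--\eqref{eq:bc} has a steady solution $(v_\eps,u_\eps)$, with $v_\eps$ in a fixed compact subset of $(0,\infty)$. There are points $y=y_\eps\to x_s$ such that, as $\eps\to0$:
\begin{itemize}
\item[(S1)] $|v_\eps-v_l|\le C(\eps+e^{-k(y-x)/\eps})$ on $[0,y]$, and $|v_\eps-v_r|\le Ce^{-k(x-y)/\eps}+o(1)$ on $[y,L]$;
\item[(S2)] $v_\eps(y+\eps\xi)\to\cV(\xi)$ in $C^1_{\rm loc}(\mathbb R)$, for a solution $\cV$ of \eqref{eq:layer};
\item[(S3)] $-C-C\eps^{-1}e^{-k|x-y|/\eps}\le v_\eps'\le C$ on $[0,L]$;
\item[(S4)] in case (b), $|v_\eps'-v_l'|\le C(\sqrt\eps+|x-x_*|)$ near $x_*$.
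\end{itemize}
\end{lem}

\begin{proof}
See Appendix \ref{app:exist}.
\end{proof}

Let $\cL_\eps$ be the linearisation of \eqref{eq:ns}--\eqref{eq:bc} about this flow, acting in $L^2\times L^2$. It is written out in Sec.~\ref{sec:evp}. We can now state the main result.

\begin{thr}\label{thm:main}
Assume Hypothesis \ref{hyp}. There are $\delta,\eps_0>0$ such that the following holds for $0<\eps<\eps_0$.
\begin{itemize}
\item[(i)] If $S>0$, the spectrum of $\cL_\eps$ lies in $\{\re\lambda<-\delta\}$.
\item[(ii)] If $S<0$, the spectrum of $\cL_\eps$ in $\{\re\lambda\ge-\delta\}$ consists of a single real, algebraically simple eigenvalue $\lambda_\eps$. As $\eps\to0$, it converges to a number $\lambda_0\in(0,|S|/u_+)$.
\end{itemize}
\end{thr}

\begin{coro}\label{cor:nonlinear}
Let $S>0$ and $0<\eps<\eps_0$. There are $\eta_\eps,C_\eps,k_\eps>0$ with the following property. If $(v,u)$ is a smooth solution of \eqref{eq:ns}--\eqref{eq:bc} on any time interval $[0,T]$, and $w=(v-v_\eps,u-u_\eps)$ satisfies $\norm{w(0)}_{H^1}\le\eta_\eps$, then
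\[
\norm{w(t)}_{H^1}\le C_\eps e^{-k_\eps t}\norm{w(0)}_{H^1}\qquad(0\le t\le T).
\]
\end{coro}

The corollary is proved in Appendix \ref{app:nonlinear}.

\begin{remk}
For a nozzle without force, $S$ has the sign of $A'(x_s)$, which is Liu's criterion. For shallow water, $S=-\Phi'(x_s)$, so a hydraulic jump is stable exactly when the bottom slopes down at the jump. For an isothermal wind, with $x$ the radius, $A\propto x^2$ and $\Phi=-m_0/x$, we have $u_-u_+=c^2$ and $S=2c^2/x_s-m_0/x_s^2$. This is positive beyond the sonic radius $m_0/(2c^2)$, so the termination shock of Parker's wind is stable.
\end{remk}

\section{Spatial eigenvalue problems}\label{sec:evp}

\subsection{The full eigenvalue problem}

Until the appendices, $v,u,\sigma$ denote the steady flow of Lemma \ref{lem:exist}. Let $z,U,\tau$ be their perturbations, and let $s=\tau+p_vz$ be the perturbation of the viscous stress. The equation $\cL_\eps(z,U)=\lambda(z,U)$ reads
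\begin{equation}\label{eq:lin}
\begin{gathered}
\lambda z+uz'+v'U=\frac{v(AU)'+v'z}{A},\qquad \lambda U+(uU)'=v\tau'+\sigma'z,\\
s=\frac\eps A\big(\mu(AU)'+\mu_vv'z\big).
\end{gathered}
\end{equation}
The domain of $\cL_\eps$ consists of the pairs in $H^1\times H^2$ with $z(0)=U(0)=\tau(L)=0$.

The perturbations of the mass and momentum fluxes are
\[
q=\frac{AU-z}{v},\qquad j=\frac{z+2vq}{A^2}-\tau .
\]
In these variables \eqref{eq:lin} consists of two slow equations and a fast one:
\begin{gather}
q'=\frac{\lambda Az}{v^2},\qquad j'=G_vz-\Big(\frac\lambda A+\frac{2vA'}{A^3}\Big)q,\label{eq:slow}\\
\eps(\mu z)'=As-\eps\mu v'q-\frac{\eps\lambda\mu Az}{v},\label{eq:fast}
\end{gather}
where
\begin{equation}\label{eq:s}
s=f_vz+\frac{2vq}{A^2}-j .
\end{equation}
As in \cite{LM}, $\lambda$ enters the fast equation only through $\eps\lambda$.

\begin{defi}
The \emph{inflow solution} is the solution with $(q,j,z)(0)=(0,1,0)$. The \emph{Evans function} $E_\eps(\lambda)$ is its value $\tau(L)$.
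\end{defi}

The function $E_\eps$ is entire and is real for real $\lambda$. The resolvent equation is an inhomogeneous version of the same first-order system, so the spectrum of $\cL_\eps$ consists exactly of the zeros of $E_\eps$. Each eigenspace is spanned by the inflow solution. A generalised eigenfunction can only be the $\lambda$-derivative of that solution, up to a multiple of the eigenfunction. Hence an eigenvalue is algebraically simple exactly when it is a simple zero of $E_\eps$.

We record two consequences of these equations. For the first, define the acoustic variables
\[
b=vj-u^2q=uU-v\tau,\qquad a_\pm=b\pm ucq,\qquad d_\pm=U\mp\frac{cz}v .
\]
Equations \eqref{eq:slow} and \eqref{eq:s} give $b'=-\lambda U+(f_vv'+g)z-v's$. Therefore, with $\theta=(uc)'/(2uc)$,
\begin{equation}\label{eq:acoustic}
a_\pm'=-\lambda d_\pm\pm\theta(a_+-a_-)+\Sigma'z-v's,\qquad (u\pm c)d_\pm=a_\pm+vs .
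\end{equation}

For the second, define the energy flux
\[
N=\tfrac12\big(|U|^2-p_v|z|^2\big)-A\re(\tau\bar U).
\]
Then $N=N_0-A\re(s\bar U)$, where
\begin{equation}\label{eq:N0}
N_0=\tfrac12|U+Ap_vz|^2-\tfrac12p_vA^2f_v|z|^2=\frac{(c+u)|d_+|^2-(c-u)|d_-|^2}{4u}.
\end{equation}
Multiply the first two equations of \eqref{eq:lin} by $-p_v\bar z/u$ and $\bar U/u$, add, and take real parts. The result is
\begin{equation}\label{eq:N}
N'+\frac{A|s|^2}{\eps\mu}=-\frac{\re\lambda}{u}\big(|U|^2-p_v|z|^2\big)+\cQ+\frac{\Sigma'}u\re(z\bar U)+\frac{\mu_vv'}{\mu}\re(s\bar z),
\end{equation}
where
\[
\cQ=-\frac{u'}u|U|^2-\Big(\frac{p_{vv}}2+\frac{p_v}v\Big)v'|z|^2 .
\]

\subsection{Slow eigenvalues and the jump map}

For $\eps=0$, equation \eqref{eq:fast} becomes the constraint $s=0$. Inside the layer, $z$ is close to a multiple of $v'$. Integrating \eqref{eq:slow} across the layer and using \eqref{eq:Gjump} then suggests that $(q,j)$ jumps by a multiple of $(-\lambda A(x_s),S)$. We will show that the incoming slow data are negligible compared with this increment. The jump map therefore sends the inflow solution to the line spanned by that vector.

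\begin{defi}\label{def:slow}
The \emph{slow eigenvalue problem} is system \eqref{eq:slow} on $[x_s,L]$, with $v=v_r$ and with $z$ determined by $s=0$ in \eqref{eq:s}. The \emph{slow Evans function} $E_0(\lambda)$ is the value of $\tau=-p_vz$ at $x=L$ for the solution with
\[
(q,j)(x_s)=(-\lambda A(x_s),S).
\]
The zeros of the entire function $E_0$ are the \emph{slow eigenvalues}.
\end{defi}

\subsection{An outline of the proof of the stability theorem}

\begin{enumerate}
\item For some constant $K$, there is no eigenvalue with $\re\lambda\ge-1$ and $|\lambda|\ge K\eps^{-1/2}$ (Sec.~\ref{sec:high}).
\item For $|\lambda|\le K\eps^{-1/2}$ we follow the inflow solution through the fold and the layer to the exit. This excludes all large $\lambda$ with $\re\lambda\ge-\delta$. It also shows that $E_\eps$, suitably normalised, converges to $E_0$ on bounded sets (Sec.~\ref{sec:compare}).
\item We count the zeros of $E_0$ in the closed right half-plane (Sec.~\ref{sec:count}).
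\end{enumerate}

\section{High-frequency spectrum}\label{sec:high}

\begin{lem}\label{lem:high}
There is $K>0$ such that, for all small $\eps$, the operator $\cL_\eps$ has no eigenvalue with $\re\lambda\ge-1$ and $|\lambda|\ge K\eps^{-1/2}$.
\end{lem}

\begin{proof}
Consider an eigenfunction with $\re\lambda\ge-1$. Put $\kappa=(\sqrt\eps|\lambda|)^{-1}$ and assume $\kappa\le1$. Note that $1/|\lambda|=\kappa\sqrt\eps$. We write $\norm\cdot$ for the norm of $L^2(0,L)$.

\emph{Step 1: boundary values.} Let $I$ be the union of two fixed intervals, adjacent to $0$ and to $L$ and at positive distance from $x_s$. Put
\[
\cN^2=\int_I\big(|U|^2+|z|^2\big).
\]
Let $\chi\in[0,1]$ be a smooth function that vanishes off $I$ and equals $1$ at $0$ and $L$. By (S3), $v'$ and $\Sigma'$ are bounded on $I$. The boundary conditions give $N(0)=0$ and $N(L)=\frac12(|U|^2-p_v|z|^2)(L)$. Multiplying \eqref{eq:N} by $\chi^2$, integrating, and using Young's inequality, we obtain
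\begin{equation}\label{eq:endL}
|U(L)|^2+|z(L)|^2+\eps^{-1}\norm{\chi s}^2\le C\cN^2 .
\end{equation}
Solving \eqref{eq:lin} for $U'$, $z'$ and $\tau'$ in turn shows that $|s'|\le C|\lambda|(|U|+|z|)+C|s|/\eps$ on $I$. We integrate $(\chi^3|s|^2)'$ over the left interval and use \eqref{eq:endL}:
\begin{equation}\label{eq:end0}
|s(0)|^2\le C\norm{\chi s}\big(\norm{\chi s}+\norm{\chi s'}\big)\le C(1+\sqrt\eps|\lambda|)\cN^2\le C\kappa^{-1}\cN^2 .
\end{equation}

\emph{Step 2: integrated variables.} Define
\[
X=vq,\qquad Y_0=\frac X{A^2}-j,\qquad Y=Y_0-\frac{\eps\mu X'}A .
\]
The equations \eqref{eq:slow} become
\begin{equation}\label{eq:H1}
\lambda Az=vX'-v'X,\qquad \frac{\lambda X}{vA}+\frac{X'}{A^2}-Y_0'=G_vz .
\end{equation}
By \eqref{eq:fast} and \eqref{eq:s}, $Y=-X/A^2-f_vz+\eps(\mu z)'/A$. By \eqref{eq:H1} and \eqref{eq:Sigma},
\[
\eps\lambda(\mu z)'=\eps v(\mu X'/A)'-(f_vv'+g)X .
\]
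Since $g=vG_v$, these two formulas give
\begin{equation}\label{eq:H2}
\frac{\lambda AY}v=-\frac{\lambda X}{vA}-f_vX'+\eps\Big(\frac{\mu X'}A\Big)'-G_vX .
\end{equation}
Combining this with \eqref{eq:H1}, we find
\begin{equation}\label{eq:H3}
\frac{\lambda AY}v+Y'+p_vX'=-G_v(X+z).
\end{equation}
At $x=0$ we have $X=X'=0$ and $Y=s$. At $x=L$ we have $Y_0=-U/A$ and $X=AU-z$, so $|X(L)|+|Y_0(L)|\le C\cN$ by \eqref{eq:endL}.

\emph{Step 3: the energy inequality.} Let $\pi=-1/p_v>0$. Multiply the second equation of \eqref{eq:H1} by $\bar X$ and \eqref{eq:H3} by $\pi\bar Y$. The sum of the real parts is
\begin{multline*}
\re\lambda\Big(\frac{|X|^2}{vA}+\frac{\pi A|Y|^2}v\Big)
+\Big(\frac{|X|^2}{2A^2}+\frac{\pi|Y|^2}2-\re(Y_0\bar X)\Big)'
+\frac{\eps\mu|X'|^2}A-\frac{\pi'}2|Y|^2\\
=-\frac{A'}{A^3}|X|^2+G_v\re(z\bar X)-\pi G_v\re\big((X+z)\bar Y\big).
\end{multline*}
Since $\pi'=p_{vv}v'/p_v^2$ and $v'\le C$, we have $-\pi'\ge k|v'|-C$. Put
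\[
\cD^2=\eps\norm{X'}^2+\int|v'||Y|^2+|Y(L)|^2,\qquad \cM=\norm X+\norm Y,\qquad W=\int|z|(|X|+|Y|).
\]
Integrating the identity and using \eqref{eq:end0} gives
\begin{equation}\label{eq:energy}
\cD^2\le C\big(\cM^2+\kappa^{-1}\cN^2+W\big).
\end{equation}

\emph{Step 4: the right side of \eqref{eq:energy} is small.} We use $\norm{X'}\le\kappa|\lambda|\cD$, and we use $\norm X_\infty^2\le2\norm X\norm{X'}$, which holds because $X(0)=0$. By (S3), $\int|v'|\le C$ and $\norm{v'}\le C\eps^{-1/2}$. The formula for $z$ in \eqref{eq:H1} and the relation $AU=X+z$ therefore give
\begin{equation}\label{eq:aux}
\norm z\le C\norm{X'},\qquad \cN\le C(\norm X+\kappa\cD),\qquad W\le C\big(\kappa\cD\cM+\kappa\sqrt\eps\,\cD^2\big).
\end{equation}
For the last bound we used $\int|v'||X|(|X|+|Y|)\le C\norm X\norm{X'}+\cD^2$.

Multiply the second equation of \eqref{eq:H1} by $\bar X$ and integrate by parts, now without taking real parts. This gives
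\[
|\lambda|\norm X^2\le C\big(\norm{X'}\cM+\cD^2+\cN^2+W\big).
\]
As $|\lambda|$ is large, it follows from \eqref{eq:aux} that
\begin{equation}\label{eq:X}
\norm X^2\le C\big(\kappa\cD\cM+\kappa\sqrt\eps\,\cD^2\big).
\end{equation}

Next multiply \eqref{eq:H2} by $\bar Y$ and integrate by parts. The boundary term is $(Y_0-Y)\bar Y$ at $x=L$, which is $O(\cD^2+\cN^2)$. By \eqref{eq:H3} and \eqref{eq:aux}, $\norm{Y'}\le C(|\lambda|\norm Y+\norm{X'})$. Hence
\[
|\lambda|\norm Y^2\le C\big(|\lambda|\norm X+(1+\eps|\lambda|)\norm{X'}\big)\norm Y+C(\cD^2+\cN^2),
\]
and so $\norm Y^2\le C\norm X^2+C(\kappa^2+\eps)\cD^2$.

Together with \eqref{eq:X}, this yields $\cM\le C(\kappa+\sqrt\eps)\cD$. Returning to \eqref{eq:X} and \eqref{eq:aux}, we get $\cN^2+W\le C\kappa(\kappa+\sqrt\eps)\cD^2$. Thus \eqref{eq:energy} becomes
\[
\cD^2\le C(\kappa+\sqrt\eps)\cD^2 .
\]
If $\kappa$ and $\eps$ are small, then $\cD=\cM=0$. This forces $q=z=j=0$, a contradiction.
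\end{proof}

\section{Comparison of the Evans functions $E_\eps$ and $E_0$}\label{sec:compare}

Fix $K$ as in Lemma \ref{lem:high}. Throughout this section $\lambda$ lies in
\[
\Omega_\eps=\{\re\lambda\ge-\delta,\ |\lambda|\le K\eps^{-1/2}\},
\]
where $\delta\in(0,1]$ will be decreased finitely many times. Constants do not depend on $\delta$, and all estimates are uniform on $\Omega_\eps$. We put $\Lambda=1+|\lambda|$ and $\ell=\eps^{2/3}$, so that
\[
\eps\Lambda^2\le C,\qquad \Lambda\ell\to0,\qquad \eps^{-1}e^{-k\ell/\eps}\to0 .
\]
Differential inequalities for moduli are understood in terms of Dini derivatives.

\subsection{Estimates along the subsonic branches}

Write $a=(a_+,a_-)$, and let $r=a_+/a_-$ be the Riccati variable. It is the reflection coefficient of the sound waves.

\begin{lem}\label{lem:sub}
Let $[x_0,x_1]$ be an interval, possibly depending on $\eps$, on which $f_v\le-k$ and $|v'|\le C$. Consider a solution of \eqref{eq:lin} with $a(x_0)\ne0$ and $|s(x_0)|\le C|a(x_0)|$. For small $\eps$, we have $a\neq0$ on $[x_0,x_1]$ and
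\begin{equation}\label{eq:ssmall}
|s|\le C\big(e^{-k(x-x_0)/\eps}+\sqrt\eps\big)|a| .
\end{equation}
If moreover $|r(x_0)|\le1$ and $\delta$ is small, then $|r|\le1+C(\delta+\sqrt\eps)$ on $[x_0,x_1]$.
\end{lem}

\begin{proof}
We have $(\mu v')'=A\Sigma'/\eps+O(1)$. Differentiating \eqref{eq:Sigma} therefore gives
\[
\eps\Sigma''=(Af_v/\mu)\Sigma'+O(\eps).
\]
Since $\Sigma'(x_0)$ is bounded, $\int_{x_0}^{x_1}|\Sigma'|\le C\eps$.

\emph{The fast variable.} By \eqref{eq:lin}, $s=\eps\mu U'+O(\eps)(|a|+|s|)$. We differentiate
\[
U=\frac12\sum_\pm\frac{a_\pm+vs}{u\pm c}
\]
and use \eqref{eq:acoustic}. With $m=\mu uv/(c^2-u^2)\ge k$ and $n_\pm=\mu/(2(u\pm c)^2)$, this gives
\[
\eps ms'=-s-\eps\lambda(n_+a_++n_-a_-)+O(\eps\Lambda)|s|+O(\eps)|a| .
\]
Put $\hat s=s+\eps\lambda(n_+a_++n_-a_-)$. Since $|a'|\le C\Lambda(|a|+|s|)$ and $\eps\Lambda^2\le C$,
\[
\eps m\hat s'=-\hat s+O(\eps\Lambda)|\hat s|+O(\eps)|a| .
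\]
The ratio $t=|\hat s|/|a|$ thus obeys $\eps t'\le-kt+C\eps+C\eps\Lambda t(1+t)$. As $t(x_0)\le C$, we conclude that $t\le Ce^{-k(x-x_0)/\eps}+C\eps$. This proves \eqref{eq:ssmall}. It also gives $|a'|\le C\Lambda|a|$, so $a$ cannot vanish.

\emph{The Riccati equation.} Substitute $s=\hat s-\eps\lambda(n_+a_++n_-a_-)$ into \eqref{eq:acoustic}. As long as $|r|\le2$, we obtain
\begin{equation}\label{eq:ric}
r'=-\lambda\gamma r-\theta(1-r^2)+\eps\lambda^2(\nu_0+\nu_1r+\nu_2r^2)+e,
\end{equation}
where $\gamma=2c/(c^2-u^2)\ge k$ and
\[
\nu_0+\nu_1r+\nu_2r^2=v(n_+r+n_-)\Big(\frac1{c+u}+\frac r{c-u}\Big).
\]
In particular $\nu_1>0$. The error satisfies $|e|\le C(\Lambda t+\eps\Lambda+|\Sigma'|)$, so $\int|e|\le C\sqrt\eps$.

The factor $\eps\lambda^2$ need not be small. We remove the terms in $\nu_0$ and $\nu_2$ by the near-identity change of variable
\[
\tilde r=r-\frac{\eps\lambda}\gamma(\nu_0-\nu_2r^2)=r+O(\sqrt\eps).
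\]
Indeed $\tilde r'=r'-2\eps\lambda^2\nu_2r^2+O(\sqrt\eps)(1+|e|)$. Inserting \eqref{eq:ric}, we find
\[
\tilde r'=(-\lambda\gamma+\eps\lambda^2\nu_1)\tilde r-\theta(1-\tilde r^2)+\tilde e,\qquad \int|\tilde e|\le C\sqrt\eps .
\]
Since $\nu_1>0$ and $\eps|\lambda|\to0$,
\[
\re(-\lambda\gamma+\eps\lambda^2\nu_1)\le-\re\lambda\,(\gamma-\eps\nu_1\re\lambda)\le C\delta .
\]
Also $\re\big((1-\tilde r^2)\overline{\tilde r}\big)=(1-|\tilde r|^2)\re\tilde r$. Therefore
\[
(|\tilde r|^2-1)'\le C\big||\tilde r|^2-1\big|+C\delta+C|\tilde e| .
\]
Gronwall's inequality for the positive part of $|\tilde r|^2-1$ gives the stated bound. For small $\delta$ and $\eps$ that bound keeps $|r|<2$, which closes the argument.
\end{proof}

\subsection{Passage through the fold}

We next show that the inflow solution enters the supersonic region with a fast component that is not small.

\begin{lem}\label{lem:fold}
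There is a fixed $x_1\in[0,x_s)$, with $v_l$ supersonic on $[x_1,x_s]$, such that for small $\delta$ and $\eps$ the inflow solution satisfies $|q|+|j|\le C|s|$ at $x_1$.
\end{lem}

\begin{proof}
At the inlet $(q,j,s)=(0,1,-1)$. In case (a) we may therefore take $x_1=0$.

In case (b), evaluate the Hermitian forms $N_0$ and $\cQ$ on the inviscid flow at $x_*$. There $A^2p_v=-1$, so $N_0=\frac12|U-z/A|^2$. On the kernel $U=z/A$, using $u'/u=v'/v-A'/A$, we get
\[
\cQ=\Big(\frac{A'}{A^3}-\frac{p_{vv}v'}2\Big)|z|^2=-\frac\alpha2|z|^2 .
\]
Hence $\cQ-RN_0$ is negative definite at $x_*$ for some fixed $R>0$.

By (S1) and (S4), this form remains uniformly negative definite for the viscous flow on $|x-x_*|\le\eta$, provided $\eta$ and then $\eps$ are small. For the same reason $\Sigma'=f_vv'+g$ is as small as we wish there. In \eqref{eq:N} the terms containing $s$ are absorbed by $A|s|^2/(\eps\mu)$, at a cost $O(\eps)(|U|^2+|z|^2)$. So for small $\delta$,
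\begin{equation}\label{eq:redshift}
N'-RN\le0\qquad\text{on }[x_*-\eta,x_*+\eta].
\end{equation}

Fix this $\eta$. At the inlet $a_+=a_-=v$, so Lemma \ref{lem:sub} applies on $[0,x_*-\eta]$. At $x_*-\eta$ it gives $|r|\le1+C\delta+o(1)$ and $s=o(|a|)$. By \eqref{eq:N0}, at that point
\[
4uN=\frac{|a_+|^2}{c+u}-\frac{|a_-|^2}{c-u}+o(|a|^2).
\]
This is negative for small $\delta$ and $\eps$, because $(c+u)/(c-u)$ exceeds $1$ by a fixed amount.

By \eqref{eq:redshift}, $N<0$ at $x_1=x_*+\eta$ as well. There $f_v\ge k$, so $N_0$ is positive definite, and $N_0<A\re(s\bar U)$ forces $|U|+|z|\le C|s|$. The claim follows from the definitions of $q$ and $j$.
\end{proof}

\subsection{The jump map as a singular limit}

\begin{lem}\label{lem:jump}
For small $\delta$ and $\eps$, the inflow solution has $z(y)\ne0$. Rescale it so that $z(y)=\cV'(0)/(\eps[\rho])$. Then, at $x=y+\ell$,
\[
(q,j)=(-\lambda A(x_s),S)+o(\Lambda),\qquad |z|\le C\Lambda .
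\]
\end{lem}

\begin{proof}
Write $P=(q,j)$ and $\zeta=\mu z$. Since $\eps v'$ is bounded, \eqref{eq:slow}--\eqref{eq:s} give
\begin{equation}\label{eq:Pz}
\eps\zeta'=\Big(\frac{Af_v}\mu+O(\eps\Lambda)\Big)\zeta+O(|P|),\qquad |P'|\le C\Lambda(|P|+|\zeta|)
\end{equation}
on all of $[0,L]$. By (S1) we can fix $M$ such that $f_v\ge k$ on $[x_1,y-M\eps]$ and $f_v\le-k$ on $[y+M\eps,L]$.

\emph{Alignment with the fast direction.} Fix $x_2\in(x_1,x_s)$. On $[x_1,x_2]$ the derivative $v'$ is bounded and $|z|\le C(|P|+|s|)$. Differentiating \eqref{eq:s} and using \eqref{eq:fast} gives
\[
\eps s'=(Af_v/\mu)s+O(\eps\Lambda)(|P|+|s|).
\]
So $t=|P|/|s|$ obeys $\eps t'\le-kt+C\eps\Lambda(1+t)^2$. By Lemma \ref{lem:fold}, $t(x_1)\le C$, and hence $t(x_2)\le C\eps\Lambda$. It follows that $\zeta(x_2)\neq0$ and $|P|\le C\eps\Lambda|\zeta|$ at $x_2$.

On $[x_2,y-M\eps]$ we use instead the ratio $t=|P|/|\zeta|$. By \eqref{eq:Pz} it obeys $\eps t'\le-kt+Ct^2+C\eps\Lambda(1+t)$. Therefore
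\begin{equation}\label{eq:cone}
|P|\le C\eps\Lambda|\zeta|,\qquad \eps|\zeta|'\ge k|\zeta|\qquad\text{on }[x_2,y-M\eps].
\end{equation}

\emph{The layer.} In the variable $\xi=(x-y)/\eps$, the rate of change of $P$ is $O(\eps\Lambda)(|P|+|\zeta|)$. By \eqref{eq:cone} and (S2), $\zeta/\zeta(y-M\eps)$ converges on bounded $\xi$-intervals to a nontrivial solution of
\[
\frac{d\zeta}{d\xi}=\frac{A(x_s)f_v(x_s,\cV)}{\mu(\cV)}\,\zeta .
\]
By \eqref{eq:layer}, such a solution is a multiple of $\mu(\cV)\cV'$, which never vanishes. Thus $z(y)\neq0$. After the rescaling,
\begin{equation}\label{eq:zlimit}
\eps z(y+\eps\xi)\to\frac{\cV'(\xi)}{[\rho]}\quad\text{locally uniformly},
\end{equation}
and $|P|\le C\Lambda$ on $[y-M\eps,y+M\eps]$.

On $[y+M\eps,y+\ell]$, suppose that $|P|\le C_1\Lambda$ up to a point $x$. Then \eqref{eq:Pz} gives first
\[
|\zeta(x)|\le C\eps^{-1}e^{-k(x-y)/\eps}+CC_1\Lambda,
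\]
and then $|P(x)|\le C\Lambda+CC_1\Lambda^2\ell$. Since $\Lambda\ell\to0$, the assumed bound improves itself if $C_1$ is large. Together with \eqref{eq:cone}, we obtain
\[
|P|\le C\Lambda,\qquad |z|\le C\eps^{-1}e^{-k|x-y|/\eps}+C\Lambda\qquad\text{on }[y-\ell,y+\ell],
\]
and $P(y-\ell)=o(1)$. In particular $|z(y+\ell)|\le C\Lambda$.

Finally we integrate \eqref{eq:slow} over $[y-\ell,y+\ell]$. The terms of size $\Lambda$ in these bounds contribute $O(\Lambda^2\ell)=o(\Lambda)$. By \eqref{eq:zlimit} and dominated convergence,
\[
q(y+\ell)=\frac{\lambda A(x_s)}{[\rho]}\int_{\mathbb R}\frac{\cV'}{\cV^2}\,d\xi+o(\Lambda),\qquad
j(y+\ell)=\frac1{[\rho]}\int_{\mathbb R}G_v(x_s,\cV)\cV'\,d\xi+o(\Lambda).
\]
The first integral is $-[\rho]$, and the second is $[\rho]S$ by \eqref{eq:Gjump}.
\end{proof}

\subsection{Control from the slow problem}

Let $\tilde E_\eps$ be the value $\tau(L)$ for the rescaled solution of Lemma \ref{lem:jump}. It is $E_\eps$ times a function that is analytic and nonzero on $\Omega_\eps$.

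\begin{thr}\label{thm:approx}
There is $R_0>0$ such that the following holds for every sufficiently small $\delta>0$.
\begin{itemize}
\item[(a)] For small $\eps$, $E_\eps$ has no zero in $\Omega_\eps\cap\{|\lambda|\ge R_0\}$.
\item[(b)] $\tilde E_\eps\to E_0$ uniformly on bounded subsets of $\{\re\lambda\ge-\delta\}$.
\end{itemize}
\end{thr}

\begin{proof}
On $[y+\ell,L]$ we have $f_v\le-k$ and $|v'|\le C$. Since $S\ne0$, Lemma \ref{lem:jump} gives $|a|\ge k\Lambda$ and $|s|\le C\Lambda$ at $y+\ell$. So Lemma \ref{lem:sub} applies on this interval.

(a) By Lemma \ref{lem:jump},
\[
(q,b)(y+\ell)=A(x_s)\big(-\lambda,\ u_+(S+\lambda u_+)\big)+o(\Lambda).
\]
Writing $c_+$ for the sound speed at $v_+$, we get, for large $|\lambda|$,
\[
r(y+\ell)=-\frac{c_+-u_+}{c_++u_+}+O(|\lambda|^{-1})+o(1).
\]
This lies in the unit disc if $|\lambda|\ge R_0$, with $R_0$ large. Lemma \ref{lem:sub} then gives $|r(L)|\le1+C\delta+o(1)$ and $s(L)=o(|a(L)|)$.

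Suppose that $\tau(L)=0$. Then at $x=L$ we have $p_vz=s=o(|a|)$, and so $b=u^2q+o(|a|)$. Hence $|r(L)|=(c+u)/(c-u)+o(1)$. For small $\delta$ this is a contradiction.

(b) For bounded $\lambda$, Gronwall's inequality and \eqref{eq:ssmall} show that $a$ is bounded on $[y+\ell,L]$. Hence $\int_{y+\ell}^L|s|\to0$ and $s(L)\to0$. Solve \eqref{eq:s} for $z$ and substitute in \eqref{eq:slow}. This gives a linear system for $(q,j)$ with forcing $O(|s|)$. By (S1), its coefficients converge uniformly to those of the slow eigenvalue problem. By Lemma \ref{lem:jump}, its initial data converge to those in Definition \ref{def:slow}. Gronwall's inequality completes the proof.
\end{proof}

\section{Counting the slow eigenvalues}\label{sec:count}

\begin{thr}\label{thm:count}
If $S>0$, then $E_0$ has no zero in $\{\re\lambda\ge0\}$. If $S<0$, it has exactly one. That zero $\lambda_0$ is simple and lies in $(0,|S|/u_+)$.
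\end{thr}

\begin{proof}
Solutions of the slow problem satisfy \eqref{eq:acoustic} with $s=\Sigma'=0$. The acoustic flux $F=\re(q\bar b)=(|a_+|^2-|a_-|^2)/(4uc)$ therefore obeys
\[
F'=-\frac{\re\lambda}{2uc}\Big(\frac{|a_+|^2}{c+u}+\frac{|a_-|^2}{c-u}\Big)\le0\qquad\text{for }\re\lambda\ge0 .
\]
Since $b-u^2q=vf_vz$, the exit condition $\tau(L)=0$ is equivalent to $b=u^2q$ at $L$.

Let $(q^L,b^L)$ be the solution that equals $(1,u^2)$ at $L$. For $\re\lambda\ge0$ it has $F(x_s)\ge F(L)>0$. So $q^L(x_s)\ne0$, and $Z(\lambda)=b^L(x_s)/q^L(x_s)$ is analytic with $\re Z>0$ on the closed right half-plane.

The function $E_0$ is a nonzero constant times the Wronskian, evaluated at $L$, of $(q^L,b^L)$ and the solution in Definition \ref{def:slow}. The latter solution equals $A(x_s)(-\lambda,u_+(S+\lambda u_+))$ at $x_s$. By Liouville's formula, $E_0$ is a nonvanishing analytic multiple of $\lambda(Z+u_+^2)+u_+S$, and hence of
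\[
\lambda-T(\lambda),\qquad T(\lambda):=-\frac{u_+S}{Z(\lambda)+u_+^2}.
\]
On the closed right half-plane $|T|<|S|/u_+$, and $\re T$ has the sign of $-S$.

If $S>0$, then $\re(\lambda-T)>0$ there, so there is no zero.

If $S<0$, consider the functions $\lambda-(1-t)T(\lambda)-t|S|/u_+$ for $0\le t\le1$. None of them vanishes on the imaginary axis, or for $\re\lambda\ge0$ and $|\lambda|\ge2|S|/u_+$. By the argument principle they all have the same number of zeros in the right half-plane, and for $t=1$ that number is one. The zero of $E_0$ is real because non-real zeros come in conjugate pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $R_0$ as in Theorem \ref{thm:approx}, enlarged so that $R_0>|S|/u_+$. By Theorem \ref{thm:count}, $E_0$ has no zero on the imaginary axis. We may thus decrease $\delta$ so that it has none with $-\delta\le\re\lambda\le0$ and $|\lambda|\le R_0$.

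By Lemma \ref{lem:high} and Theorem \ref{thm:approx}(a), every eigenvalue with $\re\lambda\ge-\delta$ has $|\lambda|<R_0$. By Theorem \ref{thm:approx}(b) and Rouch\'e's theorem, $E_\eps$ and $E_0$ have the same number of zeros in this set for small $\eps$, and the zeros converge. There are none if $S>0$ and exactly one if $S<0$. In the second case the zero is simple, and it is real by conjugation symmetry.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Neither the shock layer nor the sonic point creates unstable spectrum. The only possible instability is the monotone drift of the shock that the slow problem predicts. The jump map explains why the strength of the shock plays no role: it involves the layer only through the integrals of two exact derivatives.

We close with the limits of the result. The spectral gap is uniform in $\eps$, but we do not claim this for the constants in Corollary \ref{cor:nonlinear}. That corollary is an a priori estimate, and we have not discussed local existence. For $S<0$ we have proved spectral instability only. The boundary data are those of an inviscid flow, so there is no boundary layer of finite amplitude at the inlet. Flows with such a layer, with several shocks, or with $S=0$ are not covered. Nor is a heat-conducting gas, for which entropy waves enter the slow problem and the argument of Sec.~\ref{sec:count} no longer applies.

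\appendix

\section{Construction of the steady flows}\label{app:exist}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
In terms of $\varphi=\int_1^v\mu$, equation \eqref{eq:Sigma} reads
\[
\cT\varphi:=-\eps\varphi''+\Big(h_1(x,\varphi)+\frac{\eps A'}A\Big)\varphi'+h_0(x,\varphi)=0,\qquad h_1=\frac{Af_v}\mu,\quad h_0=Ag .
\]
Let $\varphi_l$ correspond to $v_l$. Fix small $\eta,d,k_0>0$ such that $h_1\ge3k_0$ whenever $|x-x_s|\le2\eta$ and $|\varphi-\varphi_l(x)|\le2d$. For now, $y$ is a free parameter in $[x_s-\eta,x_s+\eta]$.

\emph{Barriers.} Evaluate $h_1$ and $\beta=\partial_\varphi h_1\,\varphi_l'+\partial_\varphi h_0$ along $\varphi_l$. In case (b), $f_v=g=0$ at $x_*$. This gives $g_v=-2A'/A^3=f_{xv}$ there, and so $\beta(x_*)=A\alpha/\mu>0$. Let $\omega=e^{Rx}$ in case (a) and $\omega=e^{R(x-x_*)^2}$ in case (b). For large $R$ we have $h_1\omega'+\beta\omega\ge k$ on $[0,x_s+\eta]$. Hence, for $M$ large and then $\eps$ small,
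\[
\pm\cT(\varphi_l\pm M\eps\omega)\ge\eps .
\]
On $[0,y]$ define
\[
\varphi^+=\varphi_l+M\eps\omega,\qquad \varphi^-=\varphi_l-M\eps\omega-d\,e^{k_0(x-y)/\eps}.
\]
The last term of $\varphi^-$ changes $\cT$ by
\[
\frac{d\,k_0}{\eps}\,e^{k_0(x-y)/\eps}\big(k_0-h_1+O(\eps)\big).
\]
This is negative for $x\ge x_s-2\eta$ and exponentially small elsewhere. So $\cT\varphi^-<0<\cT\varphi^+$.

\emph{Shooting.} Solve $\cT\varphi=0$ with $\varphi(0)=\varphi_l(0)$ and $\varphi'(0)=\Theta$, until the graph leaves the region $\{0\le x\le y,\ \varphi^-\le\varphi\le\varphi^+\}$. The equation is linear in $\varphi'$, so there is no blow-up inside this region. The strict inequalities rule out a tangency with either barrier from inside. Hence the exit point depends continuously on $(y,\Theta)$. It lies on the upper barrier for large $\Theta$, and on the lower barrier for large $-\Theta$.

If a continuous function on a rectangle has opposite signs on the top and bottom sides, then its zero set contains a compact connected set that meets both vertical sides. We apply this to the position of the exit point along the boundary of the region. We obtain a compact connected set $\mathcal Z$ of pairs $(y,\Theta)$, reaching both $y=x_s\pm\eta$, for which
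\[
\varphi^-\le\varphi\le\varphi^+\ \text{ on }[0,y],\qquad \varphi(y)=\varphi_l(y)-d .
\]
All estimates below are uniform on $\mathcal Z$.

\emph{Upstream estimates.} The difference $\psi=\varphi-\varphi_l$ satisfies
\[
|\psi|\le C(\eps+e^{k_0(x-y)/\eps}),\qquad \eps\psi''=(h_1+\eps A'/A)\psi'+O(|\psi|+\eps).
\]
Consider an interval of length $l$ on which $l|h_1|\le C\eps$. There the mean value theorem and Gronwall's inequality give
\[
|\psi'|\le C\Big(\frac1l+\frac l\eps\Big)(\sup|\psi|+\eps).
\]
The choice $l=\eps$ yields $|\varphi'|\le C+C\eps^{-1}e^{k_0(x-y)/\eps}$ on $[0,y]$. Near $x_*$ we have $|h_1|\le C(|x-x_*|+\eps)$, and the choice $l=\eps/(\sqrt\eps+|x-x_*|)$ yields (S4).

\emph{The layer and the downstream flow.} At $y-\eps^{2/3}$ the estimates just proved give $J=f(x,v_l)+O(\eps)$. Since $J'$ is bounded, $J(y)=f(y,v_l(y))+o(1)$. In the variable $\xi$ the solution therefore approaches, in $C^1_{\rm loc}$, a solution of the layer problem at position $y$. By convexity of $f$, that solution decreases from $v_l(y)$ to the subsonic state with the same value of $f$.

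Let $v_r^y$ be the inviscid flow that starts from this subsonic state. For small $\eta$ it stays subsonic up to $L$. The subsonic branch is exponentially attracting, so Tikhonov's theorem \cite{Was} applies. It shows that the viscous solution extends to $L$ and is, uniformly on $[y,L]$, the sum of $v_r^y$, the exponentially decaying layer correction, and $o(1)$.

For fixed large $M'$, we have $-C/\eps\le\varphi'<0$ on $|x-y|\le M'\eps$, and $h_1\le-k$ on $[y+M'\eps,L]$. Regard $\cT\varphi=0$ as a linear equation for $\varphi'$. Integrating it forwards from $y+M'\eps$ gives (S3) on the downstream side. Integrating it backwards from $y$ gives $\varphi'\le C$ on $[x_s-2\eta,y]$, which completes (S3).

\emph{The exit condition.} We have shown that $-\sigma(L)=p(v_r^y(L))+o(1)$. Along $v_r^y$, the flux $J$ solves a scalar equation $J'=G(x,v_{\rm sub}(x,J))$ with $J(y)=f(y,v_l(y))$. Here $v_{\rm sub}$ is the subsonic root of $f=J$. The derivative of $f(y,v_l(y))$ is $G(y,v_l(y))$. So at $x=y=x_s$, by \eqref{eq:Gjump},
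\[
\partial_yJ=G(x_s,v_-)-G(x_s,v_+)=-[\rho]S\ne0 .
\]
This derivative stays nonzero up to $x=L$, since it solves a scalar linear equation. Thus, for small $\eta$, the function $y\mapsto p(v_r^y(L))$ is strictly monotone, and it equals $p_{\rm ex}$ at $y=x_s$.

The exit stress is continuous on the connected set $\mathcal Z$. Hence $\sigma(L)=-p_{\rm ex}$ at some point of $\mathcal Z$. Strict monotonicity forces the corresponding $y$ to tend to $x_s$. Properties (S1) and (S2) follow.
\end{proof}

\section{Proof of Corollary \ref{cor:nonlinear}}\label{app:nonlinear}

Here $\eps$ is fixed and constants may depend on it. Let $(v,u)$ be the time-dependent solution, let $w=(z,U)$ be its difference from the steady flow, and let $\tau$ be the difference of the stresses. Subtracting the steady equations gives
\begin{equation}\label{eq:pert}
z_t+uz_x=vU_x+B_1w,\qquad U_t+uU_x=v\tau_x+B_2w,\qquad \tau=\eps\mu(v)U_x+B_3w,
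\end{equation}
with smooth coefficients $B_i(x,w)$. The boundary conditions are $w=0$ at $x=0$ and $\tau=0$ at $x=L$. The linearised problem is \eqref{eq:pert} with all coefficients evaluated at $w=0$.

\emph{A damping estimate.} Suppose $\norm w_{H^1}\le\eta$, with $\eta$ small. For the linearised problem this assumption is not needed, as the terms carrying a factor $\eta$ below are absent. From $\tau(L)=0$ we have $\norm\tau_\infty\le C\norm{\tau_x}$. Multiplying the formula for $\tau$ by $\tau$ and integrating by parts gives
\begin{equation}\label{eq:interp}
\norm\tau^2\le C\norm w\norm{\tau_x}.
\end{equation}
From \eqref{eq:pert} we also have
\[
\norm{U_x}\le C(\norm\tau+\norm w),\qquad \norm{U_x}_\infty\le C(\norm{\tau_x}+\norm w_\infty),\qquad \norm{w_t}\le C(\norm{z_x}+\norm{\tau_x}+\norm w).
\]

Differentiate the first equation of \eqref{eq:pert}, and eliminate $U_{xx}$ with the third. This gives $z_{xt}+uz_{xx}=R_1$, with
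\[
|R_1|\le C(|z_x|+|\tau_x|+|U_x|+|w|)+C|U_x|(|z_x|+|U_x|).
\]
The quadratic term has $L^2$ norm at most $C\eta(\norm{\tau_x}+\norm{z_x}+\norm w)$. At $x=0$ we have $uz_x=v\tau/(\eps\mu)$, so $|z_x(0)|\le C\norm{\tau_x}$. Multiply by $e^{-Mx}z_x$ and integrate. Since $u\ge k$, for $M$ large and then $\eta$ small the quantity $H_1=\int e^{-Mx}z_x^2$ satisfies
\[
\dot H_1+H_1\le C(\norm{\tau_x}^2+\norm w^2).
\]

Next multiply the second equation of \eqref{eq:pert} by $\tau_x$. The boundary conditions give $\int U_t\tau_x=-\int U_{xt}\tau$. Expressing $U_x$ through $\tau$, we find for $H_2=\int\tau^2/(\eps\mu)$ that
\[
\dot H_2+k\norm{\tau_x}^2\le C(\norm\tau+\norm w)\norm{\tau_x}+C\norm{w_t}(\norm\tau+\eta\norm{\tau_x}).
\]
By \eqref{eq:interp}, for any $\vartheta>0$ and $\eta$ small enough the right side is at most $\vartheta(\norm{z_x}^2+\norm{\tau_x}^2)+C_\vartheta\norm w^2$. The same bound holds for $\frac d{dt}\norm w^2$.

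Put $H=\norm w^2+H_1+M_1H_2$, with $M_1$ large, and then choose $\vartheta$ small. The functional $H$ is equivalent to $\norm w_{H^1}^2$, and
\begin{equation}\label{eq:damp}
\dot H+k(H+\norm{\tau_x}^2)\le C\norm w^2 .
\end{equation}

\emph{Linear decay.} Add source terms $F_1,F_2,F_3$ to the three linearised equations. Multiplying the first two by $z$ and $U$ and integrating by parts gives
\begin{equation}\label{eq:L2}
\frac d{dt}\norm w^2\le C\big(\norm w^2+\norm F^2\big).
\end{equation}
With $F=0$, this shows that $\cL_\eps-C$ is dissipative. Large real $\lambda$ lie in the resolvent set, so $\cL_\eps$ generates a $C_0$ semigroup on $L^2$ by the Lumer--Phillips theorem.

The domain of $\cL_\eps^3$ is dense in $\mathcal H=\{w\in H^1:w(0)=0\}$, and \eqref{eq:damp} is justified for data in that domain. Thus
\[
\norm{e^{t\cL_\eps}w}_{H^1}\le Ce^{-kt}\norm w_{H^1}+C_t\norm w\qquad(w\in\mathcal H).
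\]
We use Hennion's theorem \cite{Hen}: if a bounded operator on a Banach space satisfies $\norm{T^nw}\le Cr^n\norm w+C_n|w|$ for all $n$, and the unit ball is relatively compact for the norm $|\cdot|$, then its essential spectral radius is at most $r$.

So the spectrum of $e^{\cL_\eps}$ on $\mathcal H$ outside the disc of radius $e^{-k}$ consists of isolated eigenvalues. By the spectral mapping theorem for point spectrum, these have the form $e^\lambda$ with $\lambda$ an eigenvalue of $\cL_\eps$. By Theorem \ref{thm:main}(i) they have modulus less than $e^{-\delta}$. Hence the semigroup decays exponentially on $\mathcal H$.

\emph{Nonlinear decay.} Fix $T_0>0$. If $H(0)$ is small, then \eqref{eq:damp} and continuity give
\[
H(t)+\int_0^t\norm{\tau_x}^2\le C_{T_0}H(0)\qquad\text{for }t\le\min(T_0,T).
\]
The solution satisfies the linearised equations with sources bounded by $\norm F\le C\norm w_\infty(\norm w_{H^1}+\norm{\tau_x})$. By \eqref{eq:L2}, therefore,
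\[
\norm{w(t)-e^{t\cL_\eps}w(0)}^2\le C_{T_0}H(0)^2 .
\]
If $T\geq T_0$, we insert this and the linear decay into the right side of \eqref{eq:damp}, and obtain
\[
H(T_0)\le\big(Ce^{-kT_0}+C_{T_0}H(0)\big)H(0).
\]
Choose $T_0$ large and then $H(0)$ small, so that $H(T_0)\le H(0)/2$. Iterating proves the corollary. \qed

\end{document}
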